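# Kesten's theorem without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of $R\overset d=AR+B$ in $\mathbb R^d$ have regularly varying tails, assuming only moment and non-arithmeticity conditions. The matrix $A$ may be reducible, non-proximal and singular, and $B$ may depend on $R$. We characterise when the tail is a pure power. Under a gap condition we show that it is asymptotic to $Ct^{-\alpha}(\log t)^{m-1}$, where $m$ is the length of the longest chain of critical blocks. Given a moment of order above the tail index, this proves the conjecture of Matsui and Świątkowski for nonnegative triangular matrices in every dimension. It also gives the tails of networks of random sign Lindley recursions.

## 1. Introduction

Vlasiou and Palmowski [VP] study the recursion $W\overset d=(YW+X)^+$ with a random sign $Y$. In the Cramér case they use the fact that $R=e^W$ solves
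$$R\overset d=AR+B,\qquad A\text{ independent of }R,\tag{1}$$
with a small remainder $B$, and they apply Goldie's implicit renewal theorem [Go]. For several coupled recursions, $A$ becomes a matrix that is usually singular and often reducible. No general tail theorem has been available for such matrices.

**Previous results.** Kesten [K] obtained tails of the form $Ct^{-\alpha}$ for nonnegative matrices with a strictly positive product. The same is known for invertible matrices under irreducibility and density conditions [K, AM], and for similarities [BDGHU]. The most general result, due to Guivarc'h and Le Page [GL], treats strongly irreducible proximal invertible matrices. For general contracting systems, polynomial upper bounds are known [KK].

For triangular matrices the state of the art is as follows.

* Matsui and Świątkowski [MS] obtained pure powers for nonnegative matrices whose diagonal entries have pairwise different tail indices. They conjectured regular variation when indices coincide, and posed the problem of finding the slowly varying factors.
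* For $d=2$, Damek and Zienkiewicz [DZ] and Damek and Matsui [DM] found the factors $\log t$, $(\log t)^{\alpha}$ and $(\log t)^{\alpha/2}$.
* For $d\ge3$ with coinciding indices, [DM] reports only bounds that differ by a power of $\log t$.

### Setting

In (1), $A$ is a real $d\times d$ matrix, and $B$ may depend on both $A$ and $R$. Let $V=\mathbb R^d$, with Euclidean unit sphere $S$. Let $A_1,A_2,\dots$ be independent copies of $A$, and put
$$\Pi_n=A_1\cdots A_n,\qquad \Pi_0=I,\qquad \kappa(s)=\lim_n(\mathbb E\|\Pi_n\|^s)^{1/n}.$$
Throughout we assume:

**(H)** For some $0<\alpha<\beta$ we have $\mathbb E\|A\|^\beta+\mathbb E|B|^\beta<\infty$, $\kappa(\alpha)=1$, and $\kappa(s)<1$ for $0<s<\alpha$.

Let $\Gamma$ be the semigroup generated by $I$ and the support of $A$, and let $\mathcal A$ be its linear span. A subspace is *invariant* if $\Gamma$ preserves it. The *blocks* $\rho$ are the actions of $\mathcal A$ on the successive quotients of a maximal flag of invariant subspaces. Each block has its own growth rate $\kappa_\rho$, and is *critical* if $\kappa_\rho(\alpha)=1$.

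If $A\ge0$ entrywise, write $i\trianglelefteq j$ when $h_{ij}>0$ for some $h\in\Gamma$. Each communicating class of this relation gives a principal submatrix $\rho(h)$. The class is critical if $\kappa_\rho(\alpha)=1$.

Write spr for the spectral radius. The non-arithmeticity condition **(N)** is that (N1) or (N2) holds.

**(N1)** $A$ and $R$ are nonnegative. For every critical class $\rho$, the finite numbers $\log\operatorname{spr}\rho(h)$, $h\in\Gamma$, generate a dense subgroup of $\mathbb R$.

**(N2)** For every critical block $\rho$, the logarithms of the numbers $c>0$ of the following two kinds together generate a dense subgroup of $\mathbb R$:

* (i) $c=\operatorname{spr}\rho(h)$, where $h\in\Gamma$ and all eigenvalues of $h$ of modulus $c$ are real and semisimple;
* (ii) $cI=\lim b_k$, where $b_k\in\mathcal A$ and there are $h_k\in\Gamma$ with $\rho(h_k)\ne0$ and $h_kb_k\in\Gamma$.

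Condition (N1) is Kesten's condition, imposed class by class. Condition (N2) holds in the setting of [GL] with $d\geq2$, by (i) and [GU]. It also holds whenever $A$ has a density on some linear space of matrices. In that case some ray on which $\rho\neq0$ meets the support in an uncountable set, and (ii) applies.

We call $R$ *full* in either of two cases:

* **(F1)** $(A,B)$ is independent of $R$, and $R$ is not carried by a proper affine subspace;
* **(F2)** $A,B,R\ge0$, and no coordinate of $R$ vanishes almost surely.

A seminorm $q$ is *observing* if for every $x\neq0$ there is $h\in\Gamma$ with $q(hx)>0$. When $R\ge0$, we require this only for $x\ge0$. Every norm is observing. Any other seminorm becomes observing after we divide $V$ by the largest invariant subspace in its kernel, which may change the index $\alpha$.

### Results

Put
$$L(t)=t^\alpha\,\mathbb P(|R|>t),\qquad \eta_t=\frac{\mathbb P(R/t\in\cdot\,)}{\mathbb P(|R|>t)},\qquad M_n=\mathbb E\|\Pi_n\|^\alpha .$$
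We regard $\eta_t$ as a measure on $V\setminus\{0\}$. By submultiplicativity, $M_n\ge1$.

**Theorem 1 (regular variation).** Assume (N), and that $\mathbb E|R|^s=\infty$ for all $s>\alpha$. The latter is automatic if $R$ is full. Then:

(a) $L$ is slowly varying. The measures $\eta_t$ are vaguely relatively compact as $t\to\infty$. In polar coordinates, every limit has the form $\nu(du)\,\alpha r^{-\alpha-1}dr$, with $\nu$ a probability on $S$.

(b) For every observing seminorm $q$, the tail $\mathbb P(q(R)>t)$ is regularly varying with index $-\alpha$ and is comparable to $\mathbb P(|R|>t)$.

**Theorem 2 (size of $L$).** Let $R$ be full.

(a) There are $c,C>0$ such that, for large $t$,
$$c\sum_{n\le c\log t}M_n\le\int_0^tL(s)\frac{ds}s\le C\sum_{n\le C\log t}M_n .$$

(b) Under (N), $\mathbb P(|R|>t)\sim Ct^{-\alpha}$ for some $C\in(0,\infty)$ if and only if $\sum_{n\le N}M_n=O(N)$. In that case $\eta_t$ converges.

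The gap condition is:

**(G)** $\mathbb E\|\wedge^2\Pi_n\|^{\alpha/2}<1$ for some $n$.

We shall see that under (G), for each critical block $\rho$, there is a smallest invariant subspace $U_\rho$ having $\rho$ among its blocks.

**Theorem 3 (exact asymptotics).** Assume (N) and (G), and let $R$ be full. Let $m$ be the largest length of a chain $U_{\rho_1}\subsetneq\dots\subsetneq U_{\rho_m}$ with all $\rho_i$ critical. Then $\eta_t$ converges, and
$$\mathbb P(|R|>t)\sim C\,t^{-\alpha}(\log t)^{m-1},\qquad 0<C<\infty .$$
The same holds for every observing seminorm, with another positive constant.

**Corollary 4 (triangular matrices).** Let $(A,B)$ be nonnegative and independent of $R$, with $A$ upper triangular. For each $j$ assume that $\mathbb P(B_j>0)>0$, that $\mathbb EA_{jj}^{\alpha_j}=1$ for some $\alpha_j>0$, and that $\log A_{jj}$ is non-arithmetic on $\{A_{jj}>0\}$. Fix $i$ and put $\alpha=\min\{\alpha_j:i\trianglelefteq j\}$. In place of (H), assume that $A$ and $B$ have a moment of order greater than $\alpha$. Then $\mathbb P(R_i>t)$ is regularly varying with index $-\alpha$.

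Let $J=\{j:i\trianglelefteq j,\ \alpha_j=\alpha\}$. If no two of the $A_{jj}$, $j\in J$, are almost surely equal, then
$$\mathbb P(R_i>t)\sim Ct^{-\alpha}(\log t)^{m-1},\qquad C>0,$$
where $m$ is the largest size of a $\trianglelefteq$-chain in $J$.

**Corollary 5 (random sign Lindley networks).** Let $W$ be a stationary solution of
$$W^i_{n+1}=\big(Y^i_nW_n^{J^i_n}+X^i_n\big)^+,\qquad 1\le i\le d.$$
Here $Y^i_n=\pm1$ and $J_n^i\in\{1,\dots,d\}$, the inputs are i.i.d. in $n$, and $\mathbb Ee^{\beta X^i}<\infty$. Suppose that $A_{ij}=e^{X^i}\mathbf 1\{Y^i=1,J^i=j\}$ satisfies the conditions on $A$ in (H) and (N1). Then $\mathbb P(\max_iW^i>x)=e^{-\alpha x}\tilde L(e^x)$, with $\tilde L$ slowly varying. Under (G) it is asymptotic to $Cx^{m-1}e^{-\alpha x}$ with $C>0$.

**Scope.** The moment of order $\beta>\alpha$ is slightly more than the classical irreducible theorems and [MS] assume. It is also assumed in [DM] when indices coincide. We do not claim that (N) is necessary. Section 7 shows that without (G), $L$ need not be comparable to a power of $\log t$, and $\eta_t$ need not converge.

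**Method and credit.** The proof of Theorem 1 uses no renewal theorem and no spectral gap. Passing to limits of dilated measures follows Babillot, Bougerol and Elie [BBE], and the use of extreme points goes back to Choquet and Deny [CD]. Inserting words of bounded length into a product is related to Feng's quasi-multiplicativity [F]. The main new step is the Liouville theorem of Section 4. Sections 5 and 6 use Hölder transfer operators as in [GL], a form of Goldie's formula for the constant, and a Wiener–Ikehara argument. The formula for $m$ is an analogue of Rothblum's index theorem [Ro].

## 2. Preliminaries

**Blocks.** For any flag of invariant subspaces, $\kappa(s)$ is the largest of the growth rates of the $r$ diagonal blocks. To see this, split each $A_i$ into its block diagonal and strictly upper parts. Then $\Pi_n$ is a sum of $O(n^{r-1})$ products, each with fewer than $r$ strictly upper factors.

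All growth rates are log-convex. We may therefore fix $0<\varepsilon_0<\min(\alpha,\beta-\alpha)$ such that, for $0<\varepsilon\le\varepsilon_0$, the number $\kappa_\rho(\alpha+\varepsilon)$ exceeds $1$ for critical blocks and classes, and is less than $1$ for the others. By the Jordan–Hölder theorem,
$$\kappa_W(\alpha\pm\varepsilon)\ne1\quad\text{for every invariant subspace }W\neq0.\tag{2}$$

**A series for $R$.** Run the stationary Markov chain in which $(A,B)$ is drawn from its conditional law given the current state $R$, and index time backwards. This gives a stationary sequence with $R_{n-1}=A_nR_n+B_n$. The $A_n$ are i.i.d., and $(A_1,\dots,A_n)$ is independent of $\big(R_n,(A_k,B_k)_{k>n}\big)$. Hence
$$R_0=\sum_{n\ge0}\Pi_nB_{n+1},\qquad \mathbb E\Big(\sum_{n\geq 0}\|\Pi_n\||B_{n+1}|\Big)^s<\infty\quad(s<\alpha).\tag{3}$$

**Test functions.** For $0<\varepsilon\le\varepsilon_0$ put
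$$\varphi(r)=\min(r^{\alpha-\varepsilon},r^{\alpha+\varepsilon}),\qquad\psi(r)=\max(r^{\alpha-\varepsilon},r^{\alpha+\varepsilon}).$$
We write $\varphi(x)=\varphi(|x|)$ for vectors, and $\varphi_\varepsilon$ when $\varepsilon$ matters. We have
$$\varphi(r)\varphi(r')\le\varphi(rr')\le\psi(r)\varphi(r').$$

Let $\mathcal F=\mathcal F_\varepsilon$ be the space of functions $f=\varphi F$, with $f(0)=0$, where $F$ is continuous on the polar compactification $\bar V=S\times[0,\infty]$ of $V\setminus\{0\}$. For $f\in\mathcal F$ and $\theta>0$ there is $C_\theta$ such that
$$|f(x+y)-f(x)|\le\theta\varphi(x)+C_\theta\varphi(y).\tag{4}$$
When $|y|/|x|$ is small, this follows from the uniform continuity of $F$. Otherwise both terms on the left are $O(\varphi(y))$.

For any matrix $g$, the function $f(gx)/\varphi(x)$ is bounded by $\|F\|_\infty\psi(\|g\|)$ and extends continuously to $\bar V$. Hence $Qf(x)=\mathbb Ef(Ax)$ maps $\mathcal F$ into itself.

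A measure $\eta$ on $V\setminus\{0\}$ is *stationary* if $\eta(Qf)=\eta(f)$ for all Borel $f\ge0$ with $f(0)=0$.

## 3. Limit measures

**Lemma 6.** Every positive $Q$-invariant linear functional on $\mathcal F$ is given by a stationary measure $\eta$. If $\eta\ne0$, then $\eta(|x|>1)>0$.

*Proof.* We start with an observation. Let $s=\alpha\pm\varepsilon$. Let $\sigma\ne0$ be a measure on $V\setminus\{0\}$ with $\int|x|^sd\sigma<\infty$, whose support spans an invariant subspace $W$. By compactness, $\int|gx|^sd\sigma\asymp\|g|_W\|^s$. By (2), $\int\mathbb E|\Pi_nx|^sd\sigma$ cannot be constant in $n$.

The functional is represented by a finite measure on $\bar V$, acting on $F$. The kernel induced by $Q$ preserves each of $S\times\{0\}$, $S\times(0,\infty)$ and $S\times\{\infty\}$, so the three restrictions are invariant. On a boundary sphere the kernel moves $u$ to $Au/|Au|$ with weight $|Au|^{\alpha\pm\varepsilon}$. The support of an invariant measure on that sphere spans an invariant subspace. The observation therefore shows that both boundary parts vanish.

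Dividing the remaining part by $\varphi$ gives $\eta$. If $\eta\neq0$ were carried by the closed unit ball, it would contradict the observation with $s=\alpha+\varepsilon$. ∎

**Proposition 7.** Suppose $\mathbb E|R|^s=\infty$ for all $s>\alpha$. Every sequence $t\to\infty$ has a subsequence along which $\eta_t(f)\to\eta(f)$ for all $f\in\mathcal F_\varepsilon$ and all $\varepsilon\le\varepsilon_0$. The limit $\eta$ is nonzero and stationary, and $\eta(\varphi_\varepsilon)<\infty$ for all $\varepsilon$.

*Proof.* Fix $\varepsilon$. Put $\Phi(t)=\mathbb E\varphi(R/t)$ and $\lambda_t(f)=\mathbb Ef(R/t)/\Phi(t)$. The $\lambda_t$ correspond to probability measures on the compact space $\bar V$.

By monotone convergence, $t^{\alpha+\varepsilon}\Phi(t)\to\infty$. Hence $\mathbb E\varphi(B/t)=o(\Phi(t))$. Apply (4) with $x=(AR+B)/t$ and $y=-B/t$. It gives $\lambda_t(f)-\lambda_t(Qf)\to0$.

By Lemma 6, every limit of $\lambda_t$ is a stationary measure that charges $\{|x|>1\}$. Therefore $\liminf\mathbb P(|R|>t)/\Phi(t)>0$. Also $\mathbb P(|R|>t)\le\Phi(t)$.

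So for every $\varepsilon$ the functionals $\eta_t$ on $\mathcal F_\varepsilon$ are bounded, and their limits are nonzero stationary measures. Such a limit is determined by its values on compactly supported functions. Any vaguely convergent subsequence therefore works for all $\varepsilon$ at once. ∎

## 4. A Liouville theorem

**Theorem 8.** Assume (N). Let $\eta$ be stationary, with $\eta(\varphi_\varepsilon)<\infty$ for all $\varepsilon\le\varepsilon_0$. Under (N1), assume also that $\eta$ is carried by the nonnegative orthant. Then $\eta(f(c\,\cdot))=c^\alpha\eta(f)$ for all $c>0$ and all Borel $f\geq0$.

*Proof.* By Lemma 6, the stationary measures with $\eta(\varphi_{\varepsilon_0})=1$ form a compact metrisable convex set. By Choquet's theorem, $\eta$ is a multiple of a mixture of extreme points. Almost all of these inherit the hypotheses. We may therefore assume that $\eta$ is extreme, so that *every stationary measure bounded by a multiple of $\eta$ is a multiple of $\eta$*.

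Steps 1–4 hold for any $\varepsilon\le\varepsilon_0$. Normalise so that $\eta(\varphi)=1$.

**Step 1: insertion.** Choose $N$ so that the supports of $\Pi_0,\dots,\Pi_N$ span $\mathcal A$. For every linear map $T:\mathcal A\to V$ and every $b\in\mathcal A$,
$$\varphi(Tb)\le\psi(\|b\|)\varphi(\|T\|)\le C\psi(\|b\|)\sum_{n\le N}\mathbb E\varphi(T\Pi_n).\tag{5}$$
For $\|T\|=1$ the last sum is bounded below by compactness. The general case follows from $\varphi(rr')\ge\varphi(r)\varphi(r')$.

For a matrix $a$ put
$$s_j(a,f)=\int\mathbb Ef(\Pi_jay)\,\eta(dy).$$
Let $f=\varphi\circ P$ for some matrix $P$. Applying (5) to $b\mapsto P\Pi_jaby$ and using stationarity gives
$$s_j(ab,f)\le C\psi(\|b\|)s_j(a,f).$$
Taking $a=I$ shows that $s_j(b,\varphi)\le C\psi(\|b\|)$ uniformly in $j$. Applying (5) to $b\mapsto P\Pi_jbay$ gives
$$s_j(ba,f)\le C\psi(\|b\|)\sum_{n\le N}s_{j+n}(a,f).$$

Fix a Banach limit LIM. For $a\in\mathcal A$ and $f\in\mathcal F$ define $\eta_a(f)=\operatorname{LIM}_js_j(a,f)$. Then $\eta_I=\eta$. For $a,b,b'\in\mathcal A$ and $f=\varphi\circ P$, we have shown that
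$$\eta_{bab'}(f)\le C\psi(\|b\|)\psi(\|b'\|)\,\eta_a(f).\tag{6}$$
For any $f\in\mathcal F$, (4) gives
$$|\eta_{a+a'}(f)-\eta_a(f)|\le\theta\eta_a(\varphi)+C_\theta\eta_{a'}(\varphi).\tag{7}$$

**Step 2: for $h\in\Gamma$ we have $\eta_h=v(h)\eta$, where $v(h)=\eta_h(\varphi)$.**

The matrix $h$ lies in the support of some $\Pi_n$. Let $H$ have the law of $\Pi_n$ conditioned on $\|\Pi_n-h\|<\delta$, and let $p>0$ be the probability of that event. Take $H$ independent of everything else. The functional
$$f\mapsto\operatorname{LIM}_j\int\mathbb Ef(\Pi_jHy)\,\eta(dy)$$
is positive and $Q$-invariant. By stationarity it is at most $\eta/p$. By Lemma 6 and extremality, it is a multiple of $\eta$.

By (4) and Step 1, its value at $f$ differs from $\eta_h(f)$ by at most $\theta\eta_h(\varphi)+CC_\theta\psi(\delta)$. Let $\delta\to0$ and then $\theta\to0$.

**Step 3: one critical block controls $v$.** Take a flag $(V_i)$ whose quotients are the blocks under (N2), or the communicating classes under (N1). Let $V_i$ be the smallest member that carries $\eta$, and let $\rho$ be the action on $V_i/V_{i-1}$. Put $\bar\varphi(x)=\varphi(\operatorname{dist}(x,V_{i-1}))$, so that $0<\eta(\bar\varphi)<\infty$.

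Stationarity gives $\eta(\bar\varphi)\le\mathbb E\psi(\|\rho(\Pi_n)\|)\,\eta(\bar\varphi)$ for all $n$. Hence $\rho$ is critical. We claim that
$$C^{-1}\varphi(\|\rho(h)\|)\le v(h)\le C\psi(\|\rho(h)\|),\qquad h\in\Gamma.\tag{8}$$

For the upper bound, choose $a\in\mathcal A$ with $\rho(a)=\rho(h)$ and $\|a\|\le C\|\rho(h)\|$. Then $v(h)\eta(\bar\varphi)=\eta_a(\bar\varphi)\le C\psi(\|a\|)$.

For the lower bound, let $b,b'$ range over a basis of $\mathcal A$. For operators $G,H$ on $V_i/V_{i-1}$ and a vector $y$ in that space,
$$\|G\|\,\|H\|\,|y|\le C\max_{b,b'}|G\rho(b)H\rho(b')y|.$$
Indeed, by irreducibility the right side is positive when $G,H,y$ are nonzero, and compactness gives the constant. Under (N1) the same argument applies to nonnegative $G,H,y$, which are all that we need.

Take $G=\rho(\Pi_j)$ and $H=\rho(h)$, apply $\varphi$, integrate, and use (6). This gives
$$\varphi(\|\rho(h)\|)\,\eta(\bar\varphi)\le C\sum_{b,b'}\eta_{bhb'}(\bar\varphi)\le C'v(h)\,\eta(\bar\varphi),$$
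which proves (8).

**Step 4: a criterion.** Call $c>0$ *good* if $\eta(f(c\,\cdot))=c^\alpha\eta(f)$ for all $f$. The good numbers form a closed multiplicative group. We claim that $c$ is good if, for some $\varepsilon$, there are $g_k,h_k\in\Gamma$ with $v(h_k)>0$ and
$$\eta_{g_k-ch_k}(\varphi)=o(v(h_k)).\tag{9}$$

Scalars commute with matrices, so $\eta_{ch_k}(f)=v(h_k)\eta(f(c\,\cdot))$. By (7) and Step 2,
$$\frac{v(g_k)}{v(h_k)}\,\eta(f)\to\eta(f(c\,\cdot)),\qquad f\in\mathcal F.$$
Thus dilation by $c$ multiplies $\eta$ by a constant $\lambda>0$. Testing against $\varphi_\varepsilon$ gives $\varphi_\varepsilon(c)\le\lambda\le\psi_\varepsilon(c)$ for every $\varepsilon$. Hence $\lambda=c^\alpha$.

**Step 5: checking the criterion.** Let $p=(d+1)!$. It suffices to show that $c^p$ is good for every $c$ that (N) supplies for $\rho$.

If $c$ is of kind (ii), take $g_k=h_kb_k$. Then $g_k-ch_k=h_k(b_k-cI)$, and (9) follows from (6) and (8).

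In the remaining cases $c=\operatorname{spr}\rho(h)$. Replace $h$ by $h^p$ and $c$ by $c^p$, and take $h_k=h^k$ and $g_k=h^{k+1}$. Given $0<c_-<c<c_+$, choose $\varepsilon$ so small that $\psi(c_-)<\varphi(c)$ and $\psi(c)<\varphi(c_+)$. By (8) and Gelfand's formula,
$$\psi(c_-^k)=o(v(h^k)),\qquad v(h^k)=o(\varphi(c_+^k)).\tag{10}$$

*Kind (i).* Choose $c_\pm$ so that $c$ is the only eigenvalue of $h$ with modulus in $[c_-,c_+]$. Let $\pi_-$ and $\pi_+$ be the spectral projections for the smaller and the larger moduli. They are polynomials in $h$, so they lie in $\mathcal A$.

We can write $\pi_+=h^kb_k$ with $b_k\in\mathcal A$ and $\|b_k\|=O(c_+^{-k})$. By (6) and (10), $\eta_{\pi_+}(\varphi)\le Cv(h^k)/\varphi(c_+^k)\to0$. Hence $\eta_{\pi_+b}=0$ for all $b\in\mathcal A$. Since $c$ is semisimple,
$$h^{k+1}-ch^k=\pi_+(h-c)h^k+\pi_-(h-c)h^k .$$
The last term has norm $O(c_-^k)$. So (9) follows from (6) and (10).

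*Case (N1).* After the replacement of $h$ by $h^p$, each irreducible diagonal block in the Frobenius normal form of $h$ is primitive or zero. By Perron–Frobenius theory [FS], each entry $(h^k)_{ij}$ is then either eventually zero or asymptotic to $Ck^q\lambda_{ij}^k$, with $C,\lambda_{ij}>0$ and $q\geq0$. Discard the entries that are eventually zero. Choose $c_\pm$ so that no $\lambda_{ij}$ other than $c$ lies in $[c_-,c_+]$.

Let $E_{ij}$ be a matrix unit. All the $\Pi_n$ and $\eta$-almost all $y$ are nonnegative. So the formula of Step 1 also defines $\eta_{rE_{ij}}(\varphi)$, and this is at most $v(h^k)$ when $0\le r\le(h^k)_{ij}$. With $r^k_{ij}=|(h^{k+1}-ch^k)_{ij}|$,
$$\eta_{h^{k+1}-ch^k}(\varphi)\le C\sum_{i,j}\eta_{r^k_{ij}E_{ij}}(\varphi).$$
Each term is $o(v(h^k))$:

* If $\lambda_{ij}=c$, then $r^k_{ij}=o((h^k)_{ij})$.
* If $\lambda_{ij}<c$, the term is $O(\psi(c_-^k))$, and (10) applies.
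* If $\lambda_{ij}>c$, then $\varphi(c_+^k)\eta_{E_{ij}}(\varphi)\le v(h^k)$ for large $k$. By (10), $\eta_{E_{ij}}(\varphi)=0$, so the term vanishes.

This proves (9), and with it the theorem. ∎

**Proof of Theorem 1.** By Proposition 7 and Theorem 8, every limit $\eta$ is homogeneous of degree $\alpha$. Convergence on $\mathcal F$ gives $\eta_t(E)\to\eta(E)$ along the subsequence, for continuity sets $E$ bounded away from $0$. In particular $\eta(|x|>1)=1$.

Let $q$ be observing. Choose $x\in\operatorname{supp}\eta$ and $h\in\Gamma$ with $q(hx)>0$. Stationarity gives $\eta(q>0)>0$. So along the subsequence, for every $y>0$,
$$\eta_t(q>y)\to y^{-\alpha}\eta(q>1)\in(0,\infty).$$
Every sequence has such a subsequence, and (a) and (b) follow. For full $R$, the divergence of moments follows from Theorem 2(a), whose proof does not use Theorem 1. ∎

## 5. Proof of Theorem 2

**Lower bound in (a).** Let $\tau$ be the first $n$ with $\|\Pi_n\|>t$. On $\{\tau=n\}$ we have $R_0=y+\Pi_nR_n$, where $y=\sum_{k<n}\Pi_kB_{k+1}$.

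Under (F1), $R_n$ is independent of $(A_k,B_k)_{k\le n}$. If $\tilde R$ is an independent copy of $R$, then
$$2\,\mathbb P(|y+gR|>c)\ge\mathbb P(|g(R-\tilde R)|>2c).$$
By compactness, for some $c>0$ the right side is bounded below over $\|g\|=1$.

Under (F2), $|R_0|\ge|\Pi_nR_n|$. For some $c>0$, $\mathbb P(|gR|>c)$ is bounded below over $g\ge0$ with $\|g\|=1$.

In both cases,
$$\mathbb P\big(\sup_n\|\Pi_n\|>t\big)\le C\,\mathbb P(|R|>ct).\tag{11}$$

Now let $s\in[\alpha/2,\alpha]$. Put $Y_n=\max_{n\le k\le N}\|\Pi_k\|^s$, with $Y_n=0$ for $n>N$. Since $\Pi_k\to0$ almost surely, there is $K$ with $\mathbb P(\sup_{k\ge K}\|\Pi_k\|\le2^{-2/\alpha})\ge\frac12$. On the shift of this event by $n\le N$, we have $Y_n-Y_{n+K}\ge\frac12\|\Pi_n\|^s$. Also $Y_n-Y_{n+K}\geq 0$ always. Taking expectations and summing over $n$ gives
$$\sum_{n\le N}\mathbb E\|\Pi_n\|^s\le4K\,\mathbb E\max_{n\le N}\|\Pi_n\|^s.\tag{12}$$

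We have $\alpha\int_0^tL(s)\,ds/s=\mathbb E\min(|R|,t)^\alpha$. By (11) and (12), this is at least
$$c\sum_{n\le N}M_n-Ct^{\alpha-\beta}\sum_{n\le N}(\mathbb E\|A\|^\beta)^n.$$
The last term tends to $0$ if $N$ is a small multiple of $\log t$.

**Upper bound in (a).** Take $N$ to be a large multiple of $\log t$. The terms of (3) with $n>N$ contribute $O(1)$, because $\min(x,t)^\alpha\le t^{\alpha/2}x^{\alpha/2}$ and $\kappa(\alpha/2)<1$.

Put $S_n=\sum_{k=n}^N\|\Pi_k\||B_{k+1}|$. It remains to show that $\mathbb ES_0^\alpha\le C\sum_{n\le N}M_n$. For $\alpha\le1$ this is subadditivity. For $\alpha>1$, let $Z_n=\sum_{k\ge n}\|A_{n+1}\cdots A_k\||B_{k+1}|$. Then
$$S_n^\alpha-S_{n+1}^\alpha\le\alpha\|\Pi_n\|^\alpha|B_{n+1}|Z_n^{\alpha-1}.$$
The right side has expectation $\alpha M_n\,\mathbb E[|B_1|Z_0^{\alpha-1}]$. The last factor is finite by Hölder's inequality and (3), since $(\alpha-1)\beta/(\beta-1)<\alpha$. Summing over $n$ proves (a).

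**Transfer operators.** Let $\delta=\min(1,\alpha/2)$, and let $\mathcal H$ be the Banach space of $\delta$-Hölder functions on $S$. For complex $z$ near $\alpha$ put
$$f_z(x)=|x|^zf(x/|x|),\qquad f_z(0)=0,\qquad Q_zf(u)=\mathbb Ef_z(Au).$$
By homogeneity,
$$|f_z(x)-f_z(y)|\le C\|f\|_{\mathcal H}|x-y|^\delta(|x|+|y|)^{\Re z-\delta}.\tag{13}$$
Hence $\|Q_z^n\|_{\mathcal H}\le C\,\mathbb E\|\Pi_n\|^{\Re z}$. By Hölder's inequality and (3), uniformly for $z$ near $\alpha$,
$$\mathbb E|B|^\delta(|AR+B|+|B|)^{\Re z-\delta}\le C.\tag{14}$$

**Proof of (b).** Necessity follows from (a). Conversely, assume $\sum_{n\le N}M_n=O(N)$. Interpolation between $\alpha/2$ and $\alpha$ gives $\mathbb E\|\Pi_n\|^{\alpha-\zeta}\le CM_ne^{-c\zeta n}$ for small $\zeta>0$. Therefore
$$\sum_n\mathbb E\|\Pi_n\|^{\alpha-\zeta}=O(1/\zeta).\tag{15}$$

Fix a real $f\in\mathcal H$. By (15), the functions $e^{(\zeta)}=\zeta\sum_nQ_{\alpha-\zeta}^nf$ are bounded in $\mathcal H$. Along a subsequence $\zeta\to0$ they converge uniformly to some $e\in\mathcal H$. Since $e^{(\zeta)}-Q_{\alpha-\zeta}e^{(\zeta)}=\zeta f$, we have $Q_\alpha e=e$.

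Let $\eta=\nu(du)\,\alpha r^{-\alpha-1}dr$ be any limit of $\eta_t$. Stationarity says that $\nu Q_\alpha=\nu$. Thus
$$\nu(f)=\lim_\zeta\zeta^{-1}\nu\big((Q_\alpha-Q_{\alpha-\zeta})e^{(\zeta)}\big)=\int\mathbb E[e_\alpha(Au)\log|Au|]\,\nu(du).\tag{16}$$

Let $w$ be a decreasing Lipschitz function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $G_t(x)=e_\alpha(x)w(\log(|x|/t))$ and $D=G_1-QG_1$. Since $Q_\alpha e=e$,
$$D(x)=\mathbb E\big[e_\alpha(Ax)\big(w(\log|x|)-w(\log|Ax|)\big)\big].$$
The function $D$ is bounded and continuous, and is $O(|x|^\beta)$ near $0$. So $D\in\mathcal F$. By Fubini's theorem and (16), $\eta(D)=\alpha\nu(f)$.

The $G_t$ satisfy (13), with $z=\alpha$, uniformly in $t$. By (1), (14) and dominated convergence,
$$L(t)\eta_t(D)=\mathbb E[G_t(AR+B)-G_t(AR)]\longrightarrow K_f:=\mathbb E[e_\alpha(AR+B)-e_\alpha(AR)].$$
Taking $f=1$ gives $L(t)\to K_1/\alpha$. This limit is positive by (a), because $M_n\ge1$. For general $f$ we get $\nu(f)=K_f/K_1$, so the limit $\eta$ is unique. ∎

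## 6. Proof of Theorem 3

By submultiplicativity, (G) implies that $\mathbb E\|\wedge^2\Pi_n\|^{\alpha/2}$ decays exponentially. This property passes to invariant subspaces and to quotients.

### 6.1. The resolvent is meromorphic

Let $g$ be a matrix and let $x,y\in S$ with $|gx|\le|gy|$. If $\langle gx,gy\rangle\le0$, then $|gy|\le\|g\||x-y|$. Otherwise the directions of $gx$ and $gy$ are at distance at most $\sqrt2\,\|\wedge^2g\||x-y|/|gx|^2$. It follows that
$$\|Q_\alpha^nf\|_{\mathcal H}\le2\,\mathbb E\big[\|\Pi_n\|^{\alpha-2\delta}\|\wedge^2\Pi_n\|^\delta\big]\,\|f\|_{\mathcal H}+CM_n\|f\|_\infty .$$
By Hölder's inequality, the first coefficient decays exponentially.

The unit ball of $\mathcal H$ is compact for $\|\cdot\|_\infty$. Hennion's theorem [He] therefore bounds the essential spectral radius of $Q_\alpha$ by this exponential rate. So $I-Q_\alpha$ is Fredholm.

The family $Q_z$ is locally bounded and pointwise analytic, hence analytic. Also $I-Q_z$ is invertible for $\Re z<\alpha$. By the analytic Fredholm theorem, $(I-Q_z)^{-1}$ is meromorphic near $\alpha$.

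Let $p(V)$ be the order of the pole of $F^{(z)}=(I-Q_z)^{-1}1$ at $\alpha$. For real $s<\alpha$ we have $F^{(s)}(u)=\sum_n\mathbb E|\Pi_nu|^s$. Hence
$$\Sigma_V(s):=\sum_n\mathbb E\|\Pi_n\|^s\asymp(\alpha-s)^{-p(V)},\qquad s\uparrow\alpha .$$
The same argument defines $p$ for invariant subspaces and quotients. It is zero exactly when there is no critical block.

### 6.2. The tail has the factor $(\log t)^{p-1}$, where $p=p(V)$

By (13) and (14), $\Delta_z(f)=\mathbb E[f_z(AR+B)-f_z(AR)]$ is an analytic family of functionals on $\mathcal H$ near $\alpha$. For $\Re z<\alpha$, equation (1) gives
$$\mathbb Ef_z(R)=\Delta_z\big((I-Q_z)^{-1}f\big).$$
So $\mathbb Ef_z(R)$ extends meromorphically near $\alpha$.

For $f=1$ the pole has order at most $p$. Its order is exactly $p$, because $\mathbb E|R|^s\ge c\,\Sigma_V(s)$ by (11) and (12). For other $f$ the order is at most $p$, since $|\mathbb Ef_s(R)|\le\|f\|_\infty\mathbb E|R|^s$.

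Put $\ell_f(u)=e^{\alpha u}\,\mathbb E[f(R/|R|);|R|>e^u]$. For $0<\Re\zeta<\alpha$,
$$\int_{\mathbb R} e^{-\zeta u}\ell_f(u)\,du=\frac{\mathbb Ef_{\alpha-\zeta}(R)}{\alpha-\zeta}.$$
The principal part at $\zeta=0$ is the Laplace transform of a function $P_f$ that vanishes for $u<0$ and is a polynomial of degree at most $p-1$ for $u>0$. For $f=1$ the degree is exactly $p-1$. The remainder $H_f(\zeta)$ is analytic near $0$.

Choose a Schwartz function $K\ge0$ of integral $1$ whose Fourier transform has sufficiently small support. For small $\sigma>0$,
$$\int K(s-u)e^{-\sigma u}(\ell_f-P_f)(u)\,du=\frac1{2\pi}\int\hat K(\theta)e^{i\theta s}H_f(\sigma+i\theta)\,d\theta .$$
Let $\sigma\downarrow0$. For $f=1$ use monotone convergence on $u>0$; for general $f$ use $|\ell_f|\le\|f\|_\infty\ell_1$. The Riemann–Lebesgue lemma gives $K*(\ell_f-P_f)(s)\to0$ as $s\to\infty$. So $s^{1-p}K*\ell_f(s)$ converges, and for $f=1$ the limit is nonzero.

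By Theorem 1, $\ell_f(s-u)-\ell_f(s)=o(\ell_1(s))$ for each fixed $u$. Fatou's lemma gives $\ell_1(s)\le(1+o(1))K*\ell_1(s)=O(s^{p-1})$. Dominated convergence then gives $K*\ell_f(s)-\ell_f(s)=o(s^{p-1})$.

Hence $s^{1-p}\ell_f(s)$ converges for every $f\in\mathcal H$. This shows that $L(t)\sim C(\log t)^{p-1}$ with $C>0$, and that $\eta_t$ converges. The statement about seminorms follows as in Theorem 1.

### 6.3. The pole order equals $m$

For an invariant subspace $W$ and $g\in\mathcal A$,
$$\|g|_W\|\,\|g|_{V/W}\|\le\|\wedge^2g\|.\tag{17}$$
Every critical block satisfies $\mathbb E\|\rho(\Pi_n)\|^\alpha\ge1$. So by (G) and (17), it occurs with multiplicity one. Multiplicities are additive, so if two invariant subspaces have $\rho$ as a block, then so does their intersection. This shows that $U_\rho$ exists.

We need three facts.

**(A)** *If $p=p(V)\ge1$, there is a proper invariant subspace $W$ with $p(W)\le p-1$ such that $\mathbb E|\Pi_nx|^\alpha\asymp|x|^\alpha$ on $V/W$, uniformly in $n$.*

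Let $e=\lim_{s\uparrow\alpha}(\alpha-s)^pF^{(s)}$. It is nonnegative and nonzero, and $Q_\alpha e=e$. The function $e_\alpha^{1/\max(1,\alpha)}$ is even and subadditive. So its zero set $W$ is a subspace, and $e_\alpha(x)\asymp\operatorname{dist}(x,W)^\alpha$.

The identity $\mathbb Ee_\alpha(\Pi_nx)=e_\alpha(x)$ shows that $W$ is invariant and gives the estimate on $V/W$. The leading Laurent coefficient of $F^{(z)}$ vanishes on $W$, so $p(W)\le p-1$.

For a single critical block we must have $W=0$. Such a block therefore satisfies $\mathbb E|\rho(\Pi_n)x|^\alpha\asymp|x|^\alpha$, and has $p=1$ by (15).

**(B)** *For every invariant $W$, $p(V)\le p(W)+p(V/W)$.*

Write $D_{i,j}$ and $\bar D_{i,j}$ for the actions of $A_i\cdots A_j$ on $W$ and on $V/W$. The off-diagonal corner of $\Pi_n$ has norm at most $\sum_{k\le n}X_k$, where
$$X_k=\|D_{1,k-1}\|\,\|A_k\|\,\|\bar D_{k+1,n}\|.$$
If $X_{k_0}$ is the largest term, then $\sum_lX_l\le C\max_l(1+|l-k_0|)^2(X_{k_0}X_l)^{1/2}$. So for $s\in[\alpha/2,\alpha]$,
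$$\Big(\sum_kX_k\Big)^s\le C\sum_{k\le l}(1+l-k)^{2\alpha}(X_kX_l)^{s/2}.$$
Apply (17) and (G) to the factors strictly between $k$ and $l$. For some $\gamma<1$ independent of $s$, this gives
$$\mathbb E(X_kX_l)^{s/2}\le C\gamma^{l-k}\,\mathbb E\|D_{1,k-1}\|^s\,\mathbb E\|\bar D_{l+1,n}\|^s .$$
Summing over $k\le l\le n$ yields $\Sigma_V\le C\Sigma_W\Sigma_{V/W}$, which proves (B).

**(C)** *If $U_{\rho'}\subsetneq U_\rho$, then $p(U_{\rho'})<p(U_\rho)$.*

Apply (A) to $U_\rho$. It suffices to show that $\rho'$ is a block of the resulting subspace $W$. Suppose it is not, and work in $E=U_\rho/W$. Then $E$ has $\rho'$ as a block, and $Q_\alpha$ is power bounded on $E$. By the minimality of $U_\rho$, the space $E$ has a largest proper invariant subspace $E_0$, and the action on $E/E_0$ is $\rho$. Put $\chi(u)=\operatorname{dist}(u,E_0)^\alpha$.

For a unit vector $u\notin E_0$, the functional $f\mapsto\operatorname{LIM}Q_\alpha^nf(u)$ is a finite $Q_\alpha$-invariant measure. By (A) for the block $\rho$, it gives $\chi$ positive mass. By the Krein–Milman theorem, some extreme invariant probability $\nu$ has $\nu(\chi)>0$. Its support spans an invariant subspace not contained in $E_0$, so it spans $E$. Hence $\int|gu|^\alpha d\nu\asymp\|g\|^\alpha$.

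Fix $n$ and a Borel set $O$ of matrices. Let $(\Pi'_j)$ be an independent copy of $(\Pi_j)$. The functional
$$f\mapsto\operatorname{LIM}_j\int\mathbb E[f_\alpha(\Pi_j'\Pi_nu);\Pi_n\in O]\,\nu(du)$$
is invariant and bounded by $\nu$. So it equals $v\nu$ for some $v\geq0$. Test it against $1$ and against $\chi$, and use (A) for the blocks $\rho'$ and $\rho$. This gives
$$c\,\mathbb E[\|\rho'(\Pi_n)\|^\alpha;\Pi_n\in O]\le v\le C\,\mathbb E[\|\rho(\Pi_n)\|^\alpha;\Pi_n\in O].$$
The constants do not depend on $n$ or $O$. Therefore $\|\rho'(\Pi_n)\|\le C\|\rho(\Pi_n)\|$ almost surely. By (17),
$$\mathbb E\|\wedge^2\Pi_n\|^{\alpha/2}\ge c\,\mathbb E\|\rho'(\Pi_n)\|^\alpha\ge c$$
for all $n$. This contradicts (G) and proves (C).

Fact (C) gives $p(V)\ge m$. We prove $p(V)\le m$ by induction on the dimension.

If $V$ is a sum of two proper invariant subspaces, then $p(V)$ is the larger of their pole orders, and the induction hypothesis applies. Otherwise $V$ has a largest proper invariant subspace $W$, and $V/W$ is a single block $\rho$.

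* If $\rho$ is not critical, (B) gives $p(V)\le p(W)\le m$.
* If $\rho$ is critical, then $U_\rho=V$ extends every chain in $W$. Hence $p(W)\le m-1$, and (B) gives $p(V)\le m$. ∎

## 7. Corollaries and examples

**Proof of Corollary 4.** Restrict the equation to the coordinates $j$ with $i\trianglelefteq j$, which form a closed system. There $\kappa(s)=\max_j\mathbb EA_{jj}^s$. Conditions (H), (N1) and (F2) hold, and $q(x)=|x_i|$ is observing. Theorem 1 gives the first claim.

The matrix $\wedge^2A$ is triangular, with diagonal entries $A_{jj}A_{ll}$ for $j<l$. Under the additional hypothesis, the Cauchy–Schwarz inequality gives $\mathbb E(A_{jj}A_{ll})^{\alpha/2}<1$. So (G) holds.

It remains to identify $m$. For $j\in J$ and large $n$,
$$\sum_{l\ne j}\mathbb E\big((\Pi_n)_{jj}(\Pi_n)_{ll}\big)^{\alpha/2}<1=\mathbb E(\Pi_n)_{jj}^\alpha .$$
Hence some $w\in\Gamma$ has $w_{jj}>w_{ll}$ for all $l\ne j$. The limit $\pi_j=\lim_k(w/w_{jj})^k$ is a nonnegative rank one projection in $\mathcal A$, with $(\pi_j)_{jj}=1$. An invariant subspace has the $j$-th diagonal entry as a block exactly when it contains the range of $\pi_j$.

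Let $l,j\in J$. If $l\trianglelefteq j$, then $\pi_lh\pi_j\ne0$ for some $h\in\Gamma$, so $U_l\subset U_j$. Otherwise, the coordinates $l'\trianglelefteq j$ span an invariant subspace that has block $j$ but not block $l$. So the two orders agree on $J$, and Theorem 3 applies. ∎

**Proof of Corollary 5.** The vector $R=(e^{W^i})_i$ solves (1) with $0\le B_i\le1+e^{X^i}$, and (F2) holds. Apply Theorems 1 and 3 with the maximum norm. ∎

In the two examples below, $\alpha<1$, all coordinates of $B$ equal $1$, and $R$ is the stationary solution. The scalar $a>0$ is bounded, has a density, satisfies $\mathbb Ea^\alpha=1$, and is independent of the other entries. Conditions (H), (N1) and (F2) hold in both.

**Example 1: $L$ need not be a power of the logarithm, even for bounded $3\times3$ matrices.** Let $\xi>0$ be bounded and nonconstant, with $\mathbb E\xi=1$, and let
$$A=a\begin{pmatrix}1&1&0\\0&\xi&1\\0&0&1\end{pmatrix}.$$
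Since $\mathbb E\xi^\alpha<1$, we have $M_n\asymp1+\mathbb EZ_n^\alpha$, where $Z_n=\sum_{1\le i<j\le n}\xi_{i+1}\cdots\xi_{j-1}$.

The terms with $j-i\le K\log n$ have total mean at most $Kn\log n$. For large $K$, the other terms contribute $O(1)$ to the $\alpha$-th moment. For small $K$, the sum of the terms with $j-i\le K\log n$ has mean of order $n\log n$ and variance $O(n^{3/2}\log n)$. Indeed, grouping by $j$ writes it as a sum of $n$ variables that are $O(\log n)$-dependent and bounded by $n^{1/4}$.

Jensen's and Chebyshev's inequalities now give $M_n\asymp(n\log n)^\alpha$. By Theorem 2(a),
$$\frac1{\log t}\int_0^tL(s)\frac{ds}s\asymp(\log t\cdot\log\log t)^\alpha .$$

**Example 2: $\eta_t$ need not converge.** Fix $\alpha<\beta<q<p<1$, and let
$$A=a\left[\begin{pmatrix}1&\xi\\0&1\end{pmatrix}\oplus\begin{pmatrix}1&\xi'\\0&1\end{pmatrix}\right].$$
Here $\xi'$ is positive $p$-stable. With $n_1=4$ and $n_{k+1}=2^{n_k}$, the variable $\xi$ equals $n_k^{1/q}$ with probability $1/n_k$ for each $k$, and is zero otherwise.

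The moments $M_n$ of the two summands have orders $1+b_n$ and $n^{\alpha/p}$, where $b_n=\mathbb E(\xi_1+\dots+\xi_n)^\alpha$ is increasing and subadditive. At $n=n_k$ we have $b_n\ge cn^{\alpha/q}$. At $n=n_k^D$, with $D$ a large fixed integer,
$$b_n\le(n\,n_k^{1/q})^\alpha+o(1)=o(n^{\alpha/p}).$$

Write $R=(R',R'')$ accordingly. By Theorem 2(a), the ratio $\mathbb E\min(|R'|,t)^\alpha/\mathbb E\min(|R''|,t)^\alpha$ has lower limit $0$ and upper limit $\infty$. If $\eta_t$ converged, then $\mathbb P(|R'|>t)/\mathbb P(|R''|>t)$ would converge in $[0,\infty]$, and so would that ratio. Hence the subsequential form of Theorem 1(a) cannot be improved in general.
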